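\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ins}{\mathrm{ins}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\mask}{\mathtt{mask}}
\newcommand{\val}{\mathtt{val}}
\newcommand{\anc}{\mathtt{anc}}

\begin{document}

\title{Optimal fully-dynamic-to-incremental reductions\\ with known deletion order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An incremental algorithm with worst case update time $\Gamma_u$ can be made to support deletions, provided that their order is known in advance, as it is in a sliding window. Peng and Rubinstein showed how to do this in worst case time $O(\Gamma_u\log^2 T)$ per update, where $T$ is the number of updates, and suggested that $O(\Gamma_u\log T\log\log T)$ should be possible. We determine the optimal overhead. With $n$ denoting the current number of elements, we give:
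\begin{itemize}
\item A deterministic reduction with worst case update time $O(\Gamma_u\log n)$ that preserves the query time up to a constant factor. If the deletion order is only predicted, a deletion with error $\eta$ takes time $O(\Gamma_u(\log n+\eta))$. The previous bound was $O(\Gamma_u(1+\eta)\log^2T)$.
\item A matching unconditional lower bound in the cell-probe model, for every $\Gamma_u$. It holds for sliding windows and allows amortization and bounded error.
\item The full trade-off with the query time. If a query may spend additional time $b\Gamma_u$, the optimal overhead per update is $\Theta(\log(n/b))$.
\end{itemize}
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many problems have a fast \emph{incremental} algorithm, which handles insertions only, and no comparably fast \emph{fully dynamic} one. The gap narrows in the \emph{deletions-look-ahead} model. There, insertions arrive online, but the algorithm knows in which order the present elements will leave. Sliding windows and offline update sequences are special cases.

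Peng and Rubinstein \cite{PR23} gave two black-box reductions for this model. Both start from an incremental algorithm with worst case update time $\Gamma_u$. Over $T$ updates, the first has amortized update time $O(\Gamma_u\log T)$, a bound essentially due to Chan \cite{Chan12}. The second, their main theorem, has worst case update time $O(\Gamma_u\log^2T)$, and they expressed the belief that this can be lowered to $O(\Gamma_u\log T\log\log T)$. They also showed that neither the worst case guarantee nor the known order can be dropped from the hypotheses. This leaves the quantitative question:

\begin{center}
\textit{How much does it cost to add deletions of known order to an incremental algorithm?}
\end{center}

The answer is a single logarithmic factor, in the worst case as well as on average. To cover predicted orders too, we let every element arrive with a \emph{key}, and we define the \emph{rank} of a present element as its position in increasing key order. In the deletions-look-ahead model every deletion removes the element of rank $1$.

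\begin{theorem}[Reduction, worst case to worst case]
\label{thm:main}
An incremental algorithm with query time $\Gamma_q$ and worst case update time $\Gamma_u$ yields an algorithm for the deletions-look-ahead model with query time $O(\Gamma_q)$ and worst case update time
\[
O(\Gamma_u\log(n+2)),
\]
where $n$ is the current number of elements. The algorithm also accepts deletions out of order: deleting the element of rank $r$ takes worst case time $O(\Gamma_u(\log(n+2)+r))$.
\end{theorem}

The reduction is deterministic and needs no advance knowledge of $T$, $n$ or $\Gamma_u$. The second statement improves the reduction of van den Brand, Forster, Nazari and Polak \cite{BFNP24}, in which the keys are predicted deletion times. Their error $\eta$ counts the elements that were predicted to leave before the deleted one but leave after it, so $r\le\eta+1$. They obtain $O(\Gamma_u\log^2T)$ per insertion and $O(\Gamma_u(1+\eta)\log^2T)$ per deletion.

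Updates become cheaper if queries may take longer.

\begin{theorem}[Reduction, trade-off]
\label{thm:tradeoff}
Under the hypothesis of Theorem~\ref{thm:main}, for every integer $b\ge1$ there is an algorithm for the deletions-look-ahead model with query time $O(\Gamma_q+b\Gamma_u)$ and worst case update time $O(\Gamma_u\log(2+n/b))$.
\end{theorem}

Both theorems are optimal over the whole range of parameters. The lower bound applies to all algorithms for a specific problem, whether or not they use the incremental algorithm as a black box.

\begin{theorem}[Lower bound]
\label{thm:lower}
There is a constant $C$ such that the following holds for all integers $\Gamma,b\ge1$, $n\ge Cb$ and $w\ge2\log_2(n\Gamma)$. On words of $w$ bits, there is a problem such that:
\begin{itemize}
\item It has a deterministic incremental algorithm with worst case update time $O(\Gamma)$ and query time $O(1)$.
\item Every cell-probe algorithm for sliding windows of at most $n$ elements that has expected amortized query time at most $b\Gamma$, and answers each query correctly with probability at least $2/3$, has expected amortized update time $\Omega(\Gamma\log(n/b))$.
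\end{itemize}
\end{theorem}

In particular, the logarithmic overhead remains necessary when the query time is allowed to grow to $n^{0.99}$, and the amortized reductions of \cite{Chan12,PR23} are optimal as well. We also show that the term $r$ in Theorem~\ref{thm:main} is necessary, though only for black-box reductions (Theorem~\ref{thm:rank}). These lower bounds concern the combined cost of insertions and deletions. We do not study trading one against the other.

As in \cite{PR23}, our reduction prepares states of the incremental algorithm in the background, at logarithmically many time scales. Their second logarithm is the price of finding the right version of a memory cell on every access. We organize the states so that the versions a computation can see form a set that fits in a bit mask, and an access then takes constant time (Section~\ref{sec:layers}). The schedule (Section~\ref{sec:worst-case}) defines each state by one snapshot of the current set and never sorts, so the bookkeeping also costs only a constant per scale. Section~\ref{sec:application} gives applications, and Section~\ref{sec:impossible} proves the lower bounds.

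\paragraph{Related work}
Deletions announced at insertion time go back to the semi-online model of Dobkin and Suri \cite{DS91}. Smid \cite{Smid90} obtained worst case bounds in that model for decomposable problems. Rebuilding in the background at geometric scales is classical \cite{OvL81}, and our schedule is a reorganization of the threads of \cite{PR23}. A comparable schedule of nested snapshots was recently used for one specific geometric problem \cite{MEB26}. Keeping several values per memory cell is the fat node method of Driscoll, Sarnak, Sleator and Tarjan \cite{DSST89}. Dietz's fully persistent arrays \cite{Die89} support arbitrarily many versions at a $\log\log$ overhead, and we avoid this overhead because few versions exist at any one time. Liu and Srinivas \cite{LS24} bound the total work of reductions with predictions, up to polylogarithmic factors. To our knowledge, the worst case bounds of \cite{PR23,BFNP24} had not been improved.

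Our lower bound uses the time tree and the bit-reversal order of P\v{a}tra\c{s}cu and Demaine \cite{PD06}. Logarithmic update bounds that survive polynomial query time originate with P\v{a}tra\c{s}cu and Thorup \cite{PT11}. The closest work is that of Yu \cite{Yu16}, who proves such a bound for batch partial sums under constant overall error. Our hard problem is a relative of his, and we use his idea of simulating the data structure from a \emph{unique} witness. What we add is a problem that is as easy as possible under insertions in any order and yet hard under first-in-first-out deletions. We also give a short spectral analysis that tolerates error $1/3$ on every query. See \cite{AWY18} for other logarithmic lower bounds that tolerate large error.

\paragraph{Notation}
We write $[L]=\{1,\ldots,L\}$, and $E_t$ for the set of elements present after update $t$, with $E_t=\emptyset$ for $t\le0$. Every insertion creates a new element $e$, whose insertion time is $\ins(e)$. Keys are compared in constant time, with ties broken by insertion time. Following \cite{PR23}, an element with a smaller key is called \emph{younger}.\footnote{An oracle that compares the deletion times of two present elements suffices in the deletions-look-ahead model. We extend it by placing deleted elements first, in the order in which they left. The resulting order never changes.} A deletion supplies a pointer to the record of its element. (Otherwise a balanced search tree finds the record within the time bound of Theorem~\ref{thm:main}.)

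The upper bounds are for the word RAM with multiplication and zero-initialized memory. The word size is $w$, and a time stamp or an address fits in $O(1)$ words. The incremental algorithm is $\A$, and \textsc{Insert} is its update procedure. We run its preprocessing once, and we only ever feed it subsets of the current set, in some order. Which calls we make does not depend on the coins of $\A$. Hence, if $\A$ is randomized, its correctness guarantee against an oblivious adversary carries over.

\section{Reduction -- Sharing the memory}
\label{sec:layers}

The reduction keeps several states of $\A$ at once and cannot afford to copy them. We store them as differences. The $O(1)$ registers of $\A$ are treated as memory cells.

The \emph{base} is the memory of $\A$ after preprocessing, and it is never modified. A \emph{layer} is a partial map from addresses to words. Each layer has a parent, which is another layer or the base. The \emph{view} of the base is the base itself, and the view of a layer is the view of its parent overwritten by the layer. To \emph{run} a procedure of $\A$ on a layer means to serve its reads from the view and to put its writes into the layer.

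Each layer has a \emph{name}, a nonnegative integer of size $O(w)$. We require that layers existing at the same time have different names, and that names decrease from parent to child.

\begin{lemma}
\label{lem:layers}
Layers support the following operations deterministically, within the stated worst case times.
\begin{itemize}
\item An empty layer with a given name and parent is created in time $O(1)$.
\item A call of $\A$ that takes $z$ steps is run on a layer in time $O(z)$.
\item A layer on which calls of $z_1,\ldots,z_k$ steps were run is erased in $k$ pieces, of times $O(z_1),\ldots,O(z_k)$. Other operations may take place between the pieces.
\end{itemize}
Running a call on a layer, or erasing it, affects only the views of that layer and its descendants.
\end{lemma}

\begin{proof}
For every address $x$ we keep a bit vector $\mask[x]$. Its bit $a$ is set exactly when the layer named $a$ is defined at $x$, and in that case the value is stored in $\val[x,a]$. Every layer $\lambda$ keeps a bit vector $\anc(\lambda)$ marking its own name and the names of its ancestors. This is its parent's vector with one more bit set. Each vector occupies $O(1)$ words.

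To read $x$ in the view of $\lambda$, compute the bitwise AND
\[
y=\mask[x]\wedge\anc(\lambda).
\]
If $y=0$, read the base. Otherwise return $\val[x,a]$, where $a$ is the lowest set bit of $y$. Since names decrease from parent to child, $a$ names the layer nearest to $\lambda$ on its path to the base that is defined at $x$, as required. The position of the lowest set bit of a word can be computed in constant time \cite{FW93}.

To write $x$ in the layer named $a$, set $\val[x,a]$. If bit $a$ of $\mask[x]$ is clear, set it and append $x$ to a log belonging to the layer. We place a separator in the log after each call. To erase the layer, go through its log and clear bit $a$ at the listed addresses. A piece consists of the entries between two separators. Neither writing nor erasing touches a bit or value that belongs to another name.
\end{proof}

\begin{Remark}[Space]
\label{rem:space}
Suppose that $\A$ uses addresses below $S$ and that at most $n_{\max}$ elements are ever present together. The reduction below uses $O(\log n_{\max})$ names, so the table $\val$ takes $O(S\log n_{\max})$ words. Only $O(S+n_{\max}\Gamma_u)$ of its entries are in use at any time, and it can be stored in $O(S+w+n_{\max}\Gamma_u)$ words with constant worst case access time, as follows.

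Split the addresses into blocks of $w$. Each block keeps its $O(w^2)$ items contiguously in a local array. The array is made of pages of $w$ items, drawn from a common pool, and has a page table of $O(w)$ words. A position in it takes $O(\log w)$ bits, so $O(\sqrt w)$ positions fit in $O(1)$ words. Split the names into groups of $\lceil\sqrt w\rceil$. Each address stores the position of one item per nonempty group, and that item stores the positions of the items holding the values. Every item also records its address and its name or group. A hole is therefore filled by moving the last item into it and correcting one stored position.
\end{Remark}

\section{Reduction -- Worst case to worst case}
\label{sec:worst-case}

We now prove Theorems~\ref{thm:main} and~\ref{thm:tradeoff}. Every $2^i$ updates, level $i$ takes a snapshot of the current set and puts aside its youngest $4\cdot2^i$ elements. The remaining elements are certain to stay for a while. All but $O(2^i)$ of them already belong to a state prepared one level higher, so a constant number of \textsc{Insert} calls per update suffices to add the rest.

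\paragraph{Jobs}
Fix a bottom level $i_0\ge1$. For Theorem~\ref{thm:main} we take $i_0=1$. Let $i\ge i_0$, let $\ell=2^i$, and let $s$ be a multiple of $\ell$. The \emph{job} $J=(i,s)$ \emph{exists} if $|E_s|>4\ell$. In that case its \emph{reserve} and its \emph{committed set} are
\[
R_J=\{\text{the youngest $4\ell$ elements of }E_s\},\qquad C_J=E_s\setminus R_J .
\]
For a job that does not exist we put $C_J=\emptyset$. The \emph{parent} of $J$ is $P=(i+1,s')$, where $s'$ is the one multiple of $2\ell$ in $\{s-\ell,s-2\ell\}$. For an existing job $J$, let
\[
U_J=E_s\setminus C_P,\qquad B_J=C_J\setminus C_P .
\]
All these sets are fixed at time $s$.

An existing job owns a layer named $3i+((s/\ell)\bmod3)$. The parent of this layer is the layer of $P$, or the base if $P$ does not exist. The job follows this timetable:
\begin{itemize}
\item It is created, with an empty layer, at the end of update $s$. It is \emph{live} from then until update $s+2\ell+1$ begins.
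\item It is \emph{constructed} during updates $s+1,\ldots,s+\ell/2$, and is \emph{complete} afterwards.
\item It is \emph{disposed of} during updates $s+2\ell+1,\ldots,s+3\ell$. This erases its layer and frees its lists.
\end{itemize}
Since $s'+\ell\le s$, an existing parent is complete before its child is created. Since $s'+4\ell\ge s+2\ell$, it is live for as long as the child is. A job is gone before its name is used again, so the names meet the requirements of Section~\ref{sec:layers}.

\paragraph{Construction}
We keep the present elements in a doubly linked list $\mathcal L$, in order of insertion. Every record carries its insertion time and, once the element is deleted, its deletion time. The construction of $J$ has three phases.
\begin{enumerate}
\item \emph{Collect} the elements of $U_J$.
\item \emph{Select} the youngest $4\ell$ of them. This splits $U_J$ into $R_J$ and $B_J$ (Lemma~\ref{lem:sets}). Remember the oldest element $\theta_J$ of $R_J$.
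\item \emph{Process} the elements of $B_J$ one by one. If an element is still present when its turn comes, \textsc{Insert} it on the layer of $J$.
\end{enumerate}
The work is spread over the updates in \emph{steps}. A step is one call of \textsc{Insert}, one piece of an erasure, or $O(1)$ other instructions. Each step thus takes time $O(\Gamma_u)$.

\paragraph{The front layer}
After update $t$, let $J_t=(i_0,s)$ be given by $s+2^{i_0}<t\le s+2\cdot2^{i_0}$. If $J_t$ exists, it is live and complete. The \emph{front layer} has name $1$ and is a child of the layer of $J_t$, or of the base if $J_t$ does not exist. We build it by running \textsc{Insert} on the elements of $E_t\setminus C_{J_t}$. A query is run on a temporary child of the front layer, named $0$, which is erased afterwards.

Algorithm~\ref{algo:red} puts these parts together. The constant $\kappa$ and the notifications on Line~\ref{line:list} are specified in Lemma~\ref{lem:steps}. Lines~\ref{line:test}--\ref{line:repair} handle deletions out of order. We will see that the test on Line~\ref{line:test} always fails in the deletions-look-ahead model.

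\begin{algorithm}[!htbp]
\caption{Reduction -- Worst case to worst case}
\label{algo:red}
\begin{algorithmic}[1]
\For{$t=1,2,\ldots$}
  \State Erase the front layer
  \State Apply update $t$ to $\mathcal L$; for a deletion, first notify the jobs that are collecting \label{line:list}
  \If{$e$ is deleted and $e\in C_J$ for some live job $J$ that has finished selecting} \label{line:test}
    \State $h\gets$ the highest level of such a job
    \State Erase the layers of all live jobs of level at most $h$
    \For{each of these jobs $J'$, in decreasing order of level}
      \State \textsc{Insert} on its layer the processed elements of $B_{J'}$ that are still present \label{line:repair}
    \EndFor
  \EndIf
  \For{each level $i\ge i_0$ with $2^i<|E_t|$} \label{line:levels}
    \State Run $\kappa$ steps of the construction in progress at level $i$, if any
    \State Run $\kappa$ steps of the disposal in progress at level $i$, if any
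  \EndFor
  \State Create the job $(i,t)$ for each $i\ge i_0$ such that $2^i$ divides $t$ and $|E_t|>4\cdot2^i$
  \State Build the front layer \label{line:front}
\EndFor
\end{algorithmic}
\end{algorithm}

We first record the properties of the sets. They hold for arbitrary deletions.

\begin{lemma}
\label{lem:sets}
Let $J=(i,s)$ exist, let $\ell=2^i$, and let $P=(i+1,s')$ be its parent.
\begin{enumerate}[label=(\alph*)]
\item For $s\le t\le s+2\ell$, every element of $C_J\cap E_t$ has rank greater than $2\ell$ in $E_t$.
\item For $t\ge s$, the set $C_J\cap E_t$ is the disjoint union of $C_P\cap E_t$ and $B_J\cap E_t$.
\item $U_J$ is the disjoint union of $R_J$ and $B_J$, and $|U_J|\le10\ell$. In particular, $|B_J|\le6\ell$.
\item For $s\le t\le s+3\ell$, we have $|E_t|>\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $C_J$ has at least $4\ell$ younger elements in $E_s$, and each update removes at most one of them. This proves (a). Part (d) follows in the same way from $|E_s|>4\ell$.

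Next we show that $C_P\cap E_s\subseteq C_J$. This is trivial if $P$ does not exist. Otherwise (a), applied to $P$ at time $s$, says that the elements of $C_P\cap E_s$ have rank greater than $4\ell$ in $E_s$. An element of $C_P$ that is present at a time $t\ge s$ was also present at time $s$, so (b) follows. So does the first claim of (c).

Finally, $|E_{s'}\setminus C_P|\le8\ell$ whether or not $P$ exists. At most $2\ell$ elements arrive between times $s'$ and $s$, and hence $|U_J|\le10\ell$.
\end{proof}

\begin{lemma}
\label{lem:steps}
For a sufficiently large constant $\kappa$, every job keeps its timetable. A notification costs time $O(1)$ per job.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sets}(d), the loop on Line~\ref{line:levels} visits every level that has a live job or a job under disposal. Each level has at most one construction and one disposal in progress. It therefore suffices to show that both take $O(\ell)$ steps for a job $J=(i,s)$ with $\ell=2^i$.

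Put $s^*=s'$ if the parent $P$ exists, and $s^*=0$ otherwise. The set $U_J$ consists of two disjoint parts.

The first part is $R_P\cap E_s$, and it occurs only if $P$ exists. The list $R_P$ is available, because $P$ is live and complete. We scan it and check the deletion times, in $O(\ell)$ steps.

The second part is $\{e\in E_s:\ins(e)>s^*\}$. At time $s$ this is a suffix of $\mathcal L$. When $J$ is created, it places a cursor on the last element of $\mathcal L$. A step copies the element under the cursor and moves the cursor to its predecessor. The walk stops when the cursor leaves the list or reaches an element inserted at or before time $s^*$. Suppose an element $e$ is deleted before the walk stops. If $s^*<\ins(e)\le\ins(\text{cursor})$, the job copies $e$ at once. If $e$ is under the cursor, the cursor moves to its predecessor. This is the notification. At every moment, the elements that remain to be copied are exactly the present elements $e$ with $s^*<\ins(e)\le\ins(\text{cursor})$. So each element of the second part is copied exactly once, and the walk takes $O(|U_J|+1)=O(\ell)$ steps.

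Deterministic linear-time selection \cite{BFPRT73} splits $U_J$ in $O(\ell)$ steps, and processing $B_J$ takes $O(\ell)$ steps. The layer of $J$ never holds the writes of more than $|B_J|\le6\ell$ calls. By Lemma~\ref{lem:layers}, disposal takes $O(\ell)$ steps too.
\end{proof}

We say that a view \emph{represents} a set if it is a state reached by $\A$ after inserting each element of that set once, in some order. The next lemma is the main invariant.

\begin{lemma}
\label{lem:invariant}
At the end of update $t$, let $J$ be a live job with parent $P$, and let $B'_J$ be the processed part of $B_J$. Then the view of the layer of $J$ represents $(C_P\cup B'_J)\cap E_t$. In particular, if $J$ is complete, the view represents $C_J\cap E_t$.
\end{lemma}

\begin{proof}
The last sentence follows from the rest by Lemma~\ref{lem:sets}(b). We check that each action of the algorithm preserves the invariant, treating a deletion and the repair that follows it as one action.

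A new job has an empty layer, so its view equals that of its parent. The parent is live and complete, or else the view is the base and $C_P=\emptyset$. In both cases the view represents $C_P\cap E_t$.

Processing an element of $B_J$ preserves the invariant for $J$. It changes no other view, because $J$ has no children until it is complete. Disposals change no live view, because all ancestors of a live job are live. The front layer and the query layer have no jobs below them. An insertion update changes neither the views nor the sets in the statement.

Now let $e$ be deleted. Suppose that $e$ belongs to the set represented by a live job $J$. Then $e$ is a processed element of $B_{J'}$, where $J'$ is $J$ or one of its ancestors. The job $J'$ is live, has finished selecting, and has $e\in C_{J'}$. So the test on Line~\ref{line:test} succeeds, and $h$ is at least the level of $J$.

Consequently, if the test fails, no represented set changes. If it succeeds, the jobs above level $h$ keep both their sets and their views. The jobs of level at most $h$ are rebuilt from present elements, parents before children, which restores the invariant for them.
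\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:invariant}, the front layer is built on a view that represents $C_{J_t}\cap E_t$. Its own view therefore represents $E_t$. Queries are answered correctly, and they take time $O(\Gamma_q)$ by Lemma~\ref{lem:layers}.

Write $J_t=(i_0,s)$. If $J_t$ exists, then $E_t\setminus C_{J_t}$ consists of the present elements of $R_{J_t}$ and the suffix of $\mathcal L$ inserted after time $s$. If it does not exist, then $|E_s|\le4\cdot2^{i_0}$ and we use all of $\mathcal L$. In both cases there are at most $6\cdot2^{i_0}$ elements, and we can list them in time $O(2^{i_0})$. Building or erasing the front layer thus takes time $O(2^{i_0}\Gamma_u)$, which is $O(\Gamma_u)$ for $i_0=1$.

By Lemma~\ref{lem:sets}(d), all jobs involved in update $t$ lie on levels with $2^{i_0}\le2^i<n$, where $n=|E_t|$. Each level has $O(1)$ of them. For a job $J=(i,s)$ that has finished selecting, the deleted element $e$ lies in $C_J$ if and only if $\ins(e)\le s$ and $e$ is older than $\theta_J$. So the test on Line~\ref{line:test} takes constant time per job. Apart from the front layer and the repair, an update therefore takes time
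\begin{equation}
\label{eq:levels}
O\bigl(\Gamma_u\log(2+n/2^{i_0})\bigr).
\end{equation}

It remains to bound the repair. Let $e$ have rank $r$ in $E_{t-1}$. If the test succeeds, then Lemma~\ref{lem:sets}(a), applied at time $t-1$, gives $r>2^{h+1}$. In particular, it never succeeds when $r=1$. By Lemmas~\ref{lem:layers} and~\ref{lem:sets}(c), the repair takes time
\[
\sum_{i\le h}O(2^i\Gamma_u)=O(r\Gamma_u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Choose $i_0$ with $b<2^{i_0}\le2b$. Build the front layer at the start of each query and erase it at the end, instead of maintaining it during updates. This adds $O(b\Gamma_u)$ to the query time, and the update time is given by~\eqref{eq:levels}.
\end{proof}

\section{Application}
\label{sec:application}

Theorem~\ref{thm:main} can be substituted for the reductions of \cite{PR23,BFNP24}. We give one example from each paper. Here $N$ bounds the number of vertices.

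\subsection{Depth first search (DFS) tree}

Chen, Duan, Wang, Zhang and Zhang \cite{CDWZZ18} maintain a DFS tree of an undirected graph under edge insertions in worst case time $O(N)$ per update. The reduction of \cite{PR23} turns this into $O(N\log^2T)$ in the deletions-look-ahead model. Since at most $N^2$ edges are present, Theorem~\ref{thm:main} gives the following.

\begin{theorem}[Dynamic DFS]
In the deletions-look-ahead model, a DFS tree of an undirected graph can be maintained under edge updates in worst case time $O(N\log N)$ per update.
\end{theorem}

\subsection{All-pairs shortest paths (APSP) with predicted deletions}

Consider a directed graph with nonnegative weights. When a vertex $v$ is inserted, the distance matrix can be updated in time $O(N^2)$: compute the distances to and from $v$ through its neighbors, and then relax every pair through $v$. This works in any insertion order, with the weights between present vertices kept in a table that $\A$ only reads. Theorem~\ref{thm:main} gives the following.

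\begin{theorem}[Dynamic APSP]
Suppose that every vertex arrives with a predicted deletion time. Exact distances can be maintained with query time $O(1)$, worst case time $O(N^2\log N)$ per vertex insertion, and worst case time $O(N^2(\log N+\eta))$ for a vertex deletion with prediction error $\eta$.
\end{theorem}

The bounds stated in \cite{BFNP24} are $O(N^2\log^2N)$ per insertion and $O(N^2(1+\eta\log^2N))$ per deletion. Ours are smaller for insertions and for all deletions with $\eta\ge1$.

\section{Impossibility of a faster reduction}
\label{sec:impossible}

\subsection{The logarithmic overhead is necessary}

We prove Theorem~\ref{thm:lower}. In the cell-probe model, memory cells and addresses have $w$ bits, and the cost of an operation is the number of cells it probes. Only the memory is retained between operations. We let the algorithm know the current time, a random string, and the full description of the element being inserted or deleted, all for free.

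\paragraph{The problem}
Let $M=b$, and let $K$ be the largest power of two with $2KM\le n$. There is a table with $M$ rows and columns $0,\ldots,2K-1$. An element fills one slot of the table with a vector of $\Gamma$ words. Two present elements never share a slot.

For two such vectors, let $x\odot y$ be the XOR of the $\Gamma$ words of their bitwise AND. The parity of this word is the inner product $\langle x,y\rangle$ over $\F_2$. If the longest filled prefix of a row holds $x_0,\ldots,x_p$, the \emph{value} of the row is
\[
(x_0\oplus\cdots\oplus x_{p-1})\odot x_p .
\]
The value is $0$ if the first slot is empty. A query returns the XOR of the values of all rows. The lower bound will use only the parity of this answer.

The incremental algorithm considers the maximal runs of filled slots in each row. At both ends of a run, it stores the position of the other end and the XOR of the run. An insertion joins the new slot to at most two runs, in time $O(\Gamma)$. If the resulting run starts in column $0$, the algorithm recomputes the value of the row and corrects the stored answer, again in time $O(\Gamma)$. A query reads one word. This proves the first part of Theorem~\ref{thm:lower}.

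\paragraph{The hard sequence}
A \emph{batch} consists of $M$ insertions that fill one column with fresh uniformly random vectors. We regard it as a uniform vector in $\F_2^D$, where $D=M\Gamma w$. Let $\rev(s)$ be the reversal of the $\log_2K$ bits of $s$. A \emph{pass} has rounds $s=0,\ldots,K-1$. With $k=\rev(s)$, round $s$ consists of
\[
\text{a batch for column }2k,\qquad\text{a query},\qquad\text{a batch for column }2k+1 .
\]
The sequence consists of two passes. The window has length $(2K-1)M$: once it is full, every insertion is preceded by the deletion of the earliest present element. There are at most $8KM$ updates and $2K$ queries in total.

In the second pass, each batch fills the only empty column. At the query of round $s$, all columns except $2k+1$ are full. If $x^{(j)}\in\F_2^D$ denotes the current content of column $j$, the parity of the correct answer is therefore
\begin{equation}
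\label{eq:answer}
\bigl\langle x^{(0)}+\cdots+x^{(2k-1)},\;x^{(2k)}\bigr\rangle .
\end{equation}
Note also that no element inserted into an odd column during the second pass is deleted before that pass ends.

For a power of two $L\le K/2$, cut the second pass into intervals of $2L$ rounds. The two halves $(I_A,I_B)$ of such an interval form a \emph{pair of scale $L$}. Let $P_A$ and $P_B$ be the sets of cells probed during $I_A$ and $I_B$. By taking $C$ large, we may assume that $w\ge32$ and that $K$ exceeds any given constant.

\begin{lemma}
\label{lem:pair}
Suppose that each query is answered correctly with probability at least $2/3$. Then for every pair of scale $L\ge512$,
\[
\E\bigl[\,w\,|P_A\cap P_B|+|P_A|+|P_B|\,\bigr]\ge\delta LD,\qquad\text{where }\delta=10^{-6}.
\]
\end{lemma}

\begin{proof}
Suppose not, and put $c=20\delta LD$. Let $G$ be the event that $|P_A\cap P_B|\le c/w$, $|P_A|\le c$ and $|P_B|\le c$. Let $\varepsilon\in\F_2^L$ indicate which queries of $I_B$ are answered with the wrong parity, and let $|\varepsilon|$ be its Hamming weight. By Markov's inequality, $\Pr[G]\ge19/20$ and $\Pr[|\varepsilon|\le0.4L]\ge1/6$. Hence
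\begin{equation}
\label{eq:good}
\Pr\bigl[G\text{ and }|\varepsilon|\le0.4L\bigr]>1/10 .
\end{equation}
We will contradict this by showing that, on $G$, no single value of $\varepsilon$ is likely.

\medskip\noindent\emph{The correct answers.}
The values of $\rev(s)$ in $I_A$ form an arithmetic progression with difference $K/L$. The values in $I_B$ form the same progression shifted up by $K/(2L)$. The two sets therefore interleave, starting with a value from $I_A$.

Let $X=(X_1,\ldots,X_L)$ be the batches of $I_A$ for odd columns, and let $Y=(Y_1,\ldots,Y_L)$ be the batches of $I_B$ for even columns, both listed in column order. Index the queries of $I_B$ so that query $j$ follows the batch $Y_j$. Fix the random string and all other batches in such a way that~\eqref{eq:good} still holds. Now $X$ and $Y$ are independent and uniform. The memory $m_0$ at the start of $I_A$ is fixed, the operations in $I_A$ depend only on $X$, and those in $I_B$ depend only on $Y$. By~\eqref{eq:answer}, the correct parity for query $j$ is
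\[
\langle X_1+\cdots+X_j,\,Y_j\rangle+\psi_j(Y)
\]
for some function $\psi_j$ of $Y$ alone.

For $Q\subseteq[L]$, let $H_Q(X,Y)=(-1)^{\sum_{j\in Q}\langle X_1+\cdots+X_j,Y_j\rangle}$. For all real functions $f$ and $g$,
\begin{equation}
\label{eq:hadamard}
\bigl|\E[f(X)\,g(Y)\,H_Q(X,Y)]\bigr|\le2^{-|Q|D/2}\,\E[f^2]^{1/2}\,\E[g^2]^{1/2}.
\end{equation}
Indeed, the prefix sums of $X$ are independent and uniform, and they determine $X$. Condition on the prefix sums and the $Y_j$ with indices outside $Q$. Then $H_Q$ becomes a Hadamard matrix of order $2^{|Q|D}$, whose spectral norm is $2^{|Q|D/2}$. This gives~\eqref{eq:hadamard} conditionally, and Cauchy--Schwarz removes the conditioning.

\medskip\noindent\emph{The algorithm's answers.}
A \emph{witness} $Z$ is a set $I$ of at most $c/w$ addresses, together with a content for each. There are at most $\sum_{k\le c/w}2^{2wk}\le2^{2c+1}$ witnesses. On $G$, the \emph{true witness} consists of $P_A\cap P_B$ with the contents at the end of $I_A$.

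Say that $X$ \emph{fits} $Z$ if $|P_A|\le c$, $I\subseteq P_A$, and the memory at the end of $I_A$ agrees with $Z$ on $I$. Given $Z$ and $Y$, simulate $I_B$ starting from $m_0$ overwritten by $Z$. Let $P(Z,Y)$ be the set of cells that the simulation probes, and let $a_j(Z,Y)$ be the parity of its answer to query $j$. Say that $Y$ \emph{fits} $Z$ if the simulation finishes, $|P(Z,Y)|\le c$, and $I\subseteq P(Z,Y)$.

If $X$ fits $Z$, the starting memories of the real run and the simulated run of $I_B$ differ only inside $P_A\setminus I$. So if either run avoids this set, the two runs are identical. It follows that $G$ holds with true witness $Z$ if and only if
\[
X\text{ fits }Z,\qquad Y\text{ fits }Z,\qquad\text{and}\qquad(P_A\setminus I)\cap P(Z,Y)=\emptyset .
\]
In that case the real answers have parities $a_j(Z,Y)$.

Fix $Q\subseteq[L]$. For a witness $Z$ and a set $V$ of addresses, define
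\begin{align*}
f_{Z,V}(X)&=(-1)^{|V|}\cdot\one[X\text{ fits }Z\text{ and }V\subseteq P_A\setminus I],\\
g_{Z,V}(Y)&=(-1)^{\sum_{j\in Q}(a_j(Z,Y)+\psi_j(Y))}\cdot\one[Y\text{ fits }Z\text{ and }V\subseteq P(Z,Y)],
\end{align*}
where $g_{Z,V}(Y)=0$ if the simulation does not finish. The sum of $(-1)^{|V|}$ over all subsets $V$ of a finite set is $1$ if that set is empty, and $0$ otherwise. Since the true witness is unique, we obtain the exact identity
\[
\one[G]\cdot(-1)^{\sum_{j\in Q}\varepsilon_j}=\sum_Z\sum_Vf_{Z,V}(X)\,g_{Z,V}(Y)\,H_Q(X,Y).
\]
For every $Z$, we have $\sum_Vf_{Z,V}^2\le2^c$ and $\sum_Vg_{Z,V}^2\le2^c$ pointwise. Apply~\eqref{eq:hadamard} to each term, use Cauchy--Schwarz over $V$, and sum over $Z$. This gives
\begin{equation}
\label{eq:fourier}
|\beta_Q|\le2^{3c+1-|Q|D/2},\qquad\text{where }\beta_Q=\E\Bigl[\one[G]\cdot(-1)^{\sum_{j\in Q}\varepsilon_j}\Bigr].
\end{equation}

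\medskip\noindent\emph{The error pattern.}
If $|Q|\ge L/1000$, then $3c\le|Q|D/4$. Since $D\ge32$, inequality~\eqref{eq:fourier} gives $|\beta_Q|\le2\cdot2^{-8|Q|}$. For smaller $Q$ we use $|\beta_Q|\le1$. The binary entropy of $0.001$ is below $0.012$, so there are at most $2^{0.012L}$ such sets. By Fourier inversion, every $v\in\F_2^L$ satisfies
\[
\Pr[G\text{ and }\varepsilon=v]\le2^{-L}\sum_{Q}|\beta_Q|\le2^{-L}\Bigl(2^{0.012L}+2(1+2^{-8})^L\Bigr)\le3\cdot2^{-0.988L}.
\]
The binary entropy of $0.4$ is below $0.971$, so at most $2^{0.971L}$ vectors $v$ have weight at most $0.4L$. The probability in~\eqref{eq:good} is therefore at most $3\cdot2^{-0.017L}$. For $L\ge512$ this is less than $1/10$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\tau$ be the number of probes in the second pass. We sum Lemma~\ref{lem:pair} over the $h=\log_2K-9$ scales $L=2^9,\ldots,K/2$, each of which has $K/(2L)$ pairs.

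The pairs of one scale are disjoint in time, so their terms $|P_A|+|P_B|$ add up to at most $\tau$. To bound the intersections, charge each cell of $P_A\cap P_B$ to its first probe in $I_B$. The preceding probe of that cell lies in $I_A$. For any two rounds, at most one pair of any scale has the first in $I_A$ and the second in $I_B$. So each probe is charged at most once, and the terms $|P_A\cap P_B|$ add up to at most $\tau$ over all scales together. Hence
\[
(w+h)\,\E[\tau]\ge\delta hKD/2 .
\]
Since $h\le w$ and $D=M\Gamma w$, we get $\E[\tau]\ge\delta hKM\Gamma/4$.

The queries account for at most $2Kb\Gamma=2KM\Gamma$ probes in expectation. If $C$ is large enough, then $h\ge16/\delta$, and the updates account for at least $\delta hKM\Gamma/8$. There are at most $8KM$ updates, and $K>n/(4b)$. The expected amortized update time is therefore $\Omega(\Gamma h)=\Omega(\Gamma\log(n/b))$.
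\end{proof}

\subsection{The dependence on the rank is necessary}

For deletions out of order we use the oracle model of \cite{PR23}. A state of the incremental algorithm is an opaque transcript of a set, and initially only the transcript of the empty set is available. An oracle call takes a previously obtained transcript of a set $A$, together with an element $e$ that has already arrived, and returns a transcript of $A\cup\{e\}$. After each update, the reduction must hold a transcript of the current set.

\begin{theorem}
\label{thm:rank}
Let $n\ge r\ge2$. There is a distribution over sequences of $O(n)$ updates, with at most $n$ present elements and all deletions of rank at most $r$, on which every reduction makes $\Omega(r)$ oracle calls per update in expectation.
\end{theorem}

\begin{proof}
Insert $n-r$ permanent elements and $r$ temporary ones. Temporary elements always have smaller keys than permanent ones. Then repeat the following $n$ times: delete a uniformly random present temporary element, and insert a new temporary element.

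Call a transcript \emph{heavy} if all its elements are present and at least $r/2$ of them are temporary. Before each deletion, consider the chain of calls that produced the transcript of the current set. For each $k$ with $\lceil r/2\rceil\le k\le r$, the chain contains a transcript with exactly $k$ temporary elements. So at least $r/2$ heavy transcripts have been obtained.

The deletion is independent of the past, so it hits each of these transcripts with probability at least $1/2$. A transcript that is hit never becomes heavy again. Thus at least $nr/4$ distinct transcripts are hit in expectation, and each was produced by its own oracle call.
\end{proof}

For $r=n$, this also sharpens the $\Omega(T/\log T)$ lower bound of \cite{PR23} for an unknown deletion order to $\Omega(T)$, which is matched by recomputing from scratch.

\end{document}
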